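\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\bp}{{\bf P}}
\newcommand{\be}{{\bf E}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\centerline{\Large\bf LOCAL TIME OF A TRANSIENT NN WALK:}
\medskip
\centerline{\Large\bf A SHORT PROOF OF THE LIL}

\bigskip\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textit{Abstract:} We give a short, elementary proof of the law of the iterated logarithm of Cs\'aki, F\"oldes and R\'ev\'esz for the total local time of a transient nearest neighbor random walk. The upcrossing numbers are read from right to left, which gives a maximal inequality that is the same for all transient walks. The proof also closes the gap between their upper and lower bounds, and it applies whenever the drift tends to zero.

\bigskip

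\noindent Running head: LIL for the local time.

\section{Introduction}

Consider a nearest neighbor (NN) walk $X_0=0,X_1,X_2,\ldots$ on the nonnegative integers. From site $i$ it steps to the right with probability $E_i$ and to the left with probability $1-E_i$, where
$$
E_0=1,\qquad E_i=\frac12+p_i,\quad |p_i|<\frac12\quad (i\ge1).
$$
Put
$$
U_i:=\frac{1-E_i}{E_i},\qquad \rho_0:=1,\qquad \rho_R:=U_1\cdots U_R,\qquad r_R:=\sum_{j\ge R}\rho_j .
$$
In electrical language $r_R$ is the resistance between $R$ and infinity. The following criterion is classical.

\medskip
\noindent{\bf Theorem A:} (\cite{CH}, page 74) {\it The walk is transient exactly when $r_0<\infty$.}

\medskip
All walks below are transient, so $X_n\to\infty$ a.s. and $r_R\downarrow0$. We study the total local time and the number of upcrossings,
$$
\xi(R):=\#\{n: X_n=R\},\qquad N(R):=\#\{n: X_n=R,\ X_{n+1}=R+1\},
$$
whose natural scale is
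$$
D(R):=\frac{r_R}{\rho_R}=1+U_{R+1}+U_{R+1}U_{R+2}+\cdots.
$$
In \cite{CFR} these are denoted by $\xi(R,\infty)$, $\xi(R,\infty,\uparrow)$ and $D(R,\infty)$. Write $\log_k$ for the $k$ times iterated logarithm, with $\log_0x=x$, and let
$$
\lambda(k,x):=\prod_{j=0}^{k-1}\log_jx,\qquad
\Lambda(K,x,B):=\sum_{k=1}^{K-1}\frac1{\lambda(k,x)}+\frac B{\lambda(K,x)},
$$
where $\lambda(0,x)=1$. The main result of Cs\'aki, F\"oldes and R\'ev\'esz \cite{CFR} on large local times is the following law of the iterated logarithm (LIL).

\medskip
\noindent{\bf Theorem B:} (\cite{CFR}, Theorem 3.3) {\it Let $K\ge1$, $B>1$, and $p_R=\Lambda(K,R,B)/4$ for all large $R$. Then almost surely
$$
\limsup_{R\to\infty}\frac{\xi(R)}{2D(R)\log\log R}\le1,\qquad
\limsup_{R\to\infty}\frac{\xi(R)}{2D(R)\log_{K+1}R}\ge1 .
$$
For $K=1$, that is for $p_R=B/(4R)$, almost surely}
$$
\limsup_{R\to\infty}\frac{(B-1)\xi(R)}{2R\log\log R}
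=\limsup_{R\to\infty}\frac{(B-1)N(R)}{R\log\log R}=1 .
$$

The proof in \cite{CFR} follows $N(R)$ from left to right. In this direction the transition law involves the probability of escape. A submartingale is extracted from generating functions, an exponential bound is optimized, and the normalizing products are estimated case by case. A separate invariance principle, based on Hoeffding's inequality, then leads from $N$ to $\xi$.

Later the same authors \cite{CFRB} embedded a walk with $p_R=B/(4R)+O(R^{-2})$ in a Bessel process. For that walk they obtained an integral test, which is finer than the LIL. It rests on a strong approximation of local times, a Ray--Knight type identity and the integral test for planar Brownian motion. For results on small values of the local time, which we do not treat, see \cite{CFR} and \cite{WW}.

Our proof of Theorem B rests on two observations.
\begin{itemize}
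\item From right to left the escape probabilities play no role: the conditional mean of $N(R-1)$ is just $1+U_RN(R)$. So $\rho_RN(R)$ is a reversed submartingale, and the upper bound follows without any information on the shape of $\{p_R\}$.
\item Since $\xi(R)\le N(R)+N(R-1)$, an upper bound for $N$ and a lower bound for $\xi$ give both limits at once. No invariance principle is needed.
\end{itemize}
Apart from Theorem A we use only the strong Markov property, optional stopping, Doob's maximal inequality and the Borel--Cantelli lemmas. The outcome, Theorem 3.1, is an exact LIL for every transient walk with $p_R\to0$. We know of no earlier statement of it, nor of the exact rate for $K\ge2$.

Several ingredients are borrowed. The branching structure of crossing numbers goes back to Harris \cite{HA}, and the right-to-left recursion is that of Kesten, Kozlov and Spitzer \cite{KKS}. The ideas of applying a submartingale inequality to upcrossings, and of using independent pieces of the path for the lower bound, are from \cite{CFR}. The normalization in Theorem 3.1 is the one suggested by the Ray--Knight description used in \cite{CFRB}. The facts in Section 2 are standard, and versions of them appear in \cite{CFR}. We prove them in order to be self-contained.

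\section{Lemmas and Notations}

We call $Z$ {\it geometric with parameter $s$} if $\bp(Z>u)=(1-s)^{\lfloor u\rfloor}$ for all $u\ge0$. For $R$ large put
$$
L(R):=\log\log\frac1{r_R},\qquad a(R):=D(R)L(R).
$$

\noindent{\bf Fact 1.} If $p_R\to0$, then
\begin{equation}\label{reg}
D(R)\to\infty,\qquad r_{R+1}\sim r_R,\qquad a(R+1)\sim a(R).
\end{equation}
Indeed, $U_R\to1$, so each term of the series for $D(R)$ tends to $1$, and $D(R)\to\infty$. Hence $r_{R+1}/r_R=1-1/D(R)\to1$. Together with $\rho_{R+1}\sim\rho_R$ this gives the last relation.

\begin{lemma}
$N(R)$ is geometric with parameter $1/D(R)$. For $R<S$, the number of visits to $R$ before the first visit to $S$ is geometric with parameter $E_R\rho_R/(r_R-r_S)$.
\end{lemma}

\noindent{\bf Proof:} For $i\ge1$ the relation $E_i\rho_i=(1-E_i)\rho_{i-1}$ says that $r_i=E_ir_{i+1}+(1-E_i)r_{i-1}$. By optional stopping, the walk started at $R+1$ reaches $S$ before $R$ with probability $\rho_R/(r_R-r_S)$. Letting $S\to\infty$, it never reaches $R$ with probability $1/D(R)$. A step from $R$ to the left is always followed by a return to $R$. Both claims now follow from the strong Markov property. $\Box$

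\begin{lemma}
Let $K\ge1$, $B>1$, and $p_R=\Lambda(K,R,B)/4$ for all large $R$. Then the walk is transient, and
$$
D(R)\sim\frac{\lambda(K,R)}{B-1},\qquad L(R)\sim\log_{K+1}R .
$$
\end{lemma}

\noindent{\bf Proof:} Let $w(x):=\lambda(K-1,x)(\log_{K-1}x)^B$. Since $(\log_kx)'=1/\lambda(k,x)$, we have $(\log w(x))'=\Lambda(K,x,B)$, which is eventually decreasing and is $O(1/x)$. Also $\log U_i=-\Lambda(K,i,B)+O(i^{-2})$. Comparing sums with integrals, we get $\rho_R\sim c/w(R)$ for some $c>0$, and then
$$
r_R\sim c\int_R^\infty\frac{dx}{w(x)}=\frac{c}{B-1}\,(\log_{K-1}R)^{1-B}.
$$
All three claims follow. $\Box$

\section{Local time}

\begin{theorem}
If the walk is transient and $p_R\to0$, then almost surely
$$
\limsup_{R\to\infty}\frac{\xi(R)}{2D(R)\log\log(1/r_R)}
=\limsup_{R\to\infty}\frac{N(R)}{D(R)\log\log(1/r_R)}=1 .
$$
\end{theorem}

Inserting Lemma 2.2, we obtain at once

\begin{theorem}
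Let $K\ge1$, $B>1$, and $p_R=\Lambda(K,R,B)/4$ for all large $R$. Then almost surely
$$
\limsup_{R\to\infty}\frac{\xi(R)}{2D(R)\log_{K+1}R}
=\limsup_{R\to\infty}\frac{N(R)}{D(R)\log_{K+1}R}=1,
$$
and $D(R)$ may be replaced by $\lambda(K,R)/(B-1)$.
\end{theorem}

As $\log_{K+1}R\le\log\log R$ for large $R$ and $\lambda(1,R)=R$, this contains every assertion of Theorem B. It also shows that for $K\ge2$ the lower bound there is the sharp one.

\medskip
\noindent{\bf Consequences:} Theorem 3.1 gives the exact rate in the two other examples of \cite{CFR} as well.
\begin{itemize}
\item If $p_R=B/(4R^\alpha)$ for large $R$, with $B>0$ and $0<\alpha<1$, then
$$
\limsup_{R\to\infty}\frac{\xi(R)}{R^\alpha\log R}=\frac{2(1-\alpha)}B\qquad{\rm a.s.}
$$
\item If $p_R=B/(4(\log R)^\alpha)$ for large $R$, with $B>0$ and $\alpha>0$, then
$$
\limsup_{R\to\infty}\frac{\xi(R)}{(\log R)^{1+\alpha}}=\frac2B\qquad{\rm a.s.}
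$$
\end{itemize}

\noindent{\bf Proof of Theorem 3.1:} Each visit to a site $R\ge1$ ends with a step to the right or to the left. There are $N(R)$ steps of the first kind and, since $X_n\to\infty$, there are $N(R-1)-1$ of the second. Thus
\begin{equation}\label{id}
\xi(R)=N(R)+N(R-1)-1 .
\end{equation}
The key to the upper bound is the following inequality.

\begin{lemma}
For every transient walk, every $m\ge0$ and every $x\ge1$,
$$
\bp\big(\rho_RN(R)\ge x\,r_m\ \text{ for some } R\ge m\big)\le e^{2-x}.
$$
\end{lemma}

\noindent{\bf Proof:} Generate the walk from independent coin tosses, with one infinite sequence for each site: the $j$-th toss at site $i$ decides the step that follows the $j$-th visit to $i$. Let ${\cal F}_R$ be generated by the tosses at the sites greater than $R$.

Whenever the walk steps from $R+1$ to $R$, it comes back to $R+1$, and it uses none of these tosses in between. So these tosses determine all the steps taken from sites greater than $R$. In particular they determine $N(R)-1$, the number of steps from $R+1$ to $R$. Thus $N(R)$ is ${\cal F}_R$-measurable.

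Let $R\ge1$. The last step from $R$ is to the right, so $N(R-1)-1$ is the number of left tosses at $R$ before the $N(R)$-th right toss. The tosses at $R$ are independent of ${\cal F}_R$, and the mean number of left tosses before a right one is $U_R$. Therefore
$$
\be\big(\rho_{R-1}N(R-1)\mid{\cal F}_R\big)=\rho_{R-1}\big(1+U_RN(R)\big)\ge\rho_RN(R).
$$
So $\rho_RN(R)$ is a submartingale as $R$ runs down from any $n>m$ to $m$. By convexity, so is $(\rho_RN(R)/r_m-x+1)^+$. Lemma 2.1 and $D(m)\ge1$ give $\bp(N(m)>uD(m))\le e^{1-u}$ for $u\ge0$. Hence Doob's inequality, applied at level $1$, yields
$$
\bp\Big(\max_{m\le R\le n}\rho_RN(R)\ge x\,r_m\Big)
\le\be\Big(\frac{N(m)}{D(m)}-x+1\Big)^+
\le\int_{x-1}^\infty e^{1-u}\,du=e^{2-x}.
$$
Let $n\to\infty$. $\Box$

\medskip
Now fix $q>1$ and put $R_k:=\min\{R: r_R\le q^{-k}\}$. By (\ref{reg}) we have $r_{R_k}\sim q^{-k}$, so $R_k<R_{k+1}$ for large $k$. Moreover,
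\begin{equation}\label{block}
q^{-k-1}<r_R\le q^{-k}\quad\text{and}\quad L(R)=\log k+O(1)\qquad(R_k\le R<R_{k+1}).
\end{equation}

\noindent{\it Upper bound.} Apply Lemma 3.1 with $m=R_k$ and $x=q\log k$. The bounds $e^2k^{-q}$ are summable. So almost surely, for all large $k$ and all $R_k\le R<R_{k+1}$,
$$
N(R)\le\frac{q^{1-k}\log k}{\rho_R}\le q^2D(R)\log k .
$$
Using (\ref{block}) and letting $q\downarrow1$ along a sequence, we get
\begin{equation}\label{upper}
\limsup_{R\to\infty}\frac{N(R)}{a(R)}\le1\qquad{\rm a.s.}
\end{equation}

\noindent{\it Lower bound.} Take $q>2$. For large $k$ let $Z_k$ be the number of visits to $R_k$ before the first visit to $R_{k+1}$. It depends only on the path between the first visits to these two sites, so the $Z_k$ are independent. By Lemma 2.1, $Z_k$ is geometric with parameter
$$
s_k=\frac{E_{R_k}\rho_{R_k}}{r_{R_k}-r_{R_{k+1}}}\sim\frac1{2(1-1/q)D(R_k)}\to0 .
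$$
With $u_k:=2(1-2/q)D(R_k)\log k$ we therefore have
$$
\bp(Z_k>u_k)\ge(1-s_k)^{u_k}=k^{-\frac{q-2}{q-1}+o(1)},
$$
which is not summable. So almost surely $\xi(R_k)\ge Z_k>u_k$ for infinitely many $k$. Using (\ref{block}) and letting $q\to\infty$ along a sequence, we get
\begin{equation}\label{lower}
\limsup_{R\to\infty}\frac{\xi(R)}{2a(R)}\ge1\qquad{\rm a.s.}
\end{equation}

Finally, (\ref{lower}), (\ref{id}), the relation $a(R-1)\sim a(R)$ and (\ref{upper}) give
$$
1\le\limsup_{R\to\infty}\frac{\xi(R)}{2a(R)}\le\limsup_{R\to\infty}\frac{N(R)}{a(R)}\le1\qquad{\rm a.s.}
$$
This proves Theorem 3.1, and with it Theorem 3.2 and Theorem B. $\Box$

\bigskip
\noindent{\bf Proof of the Consequences:} Put $h_R:=1/(4p_R)$ for large $R$. In both examples $\log(1/\rho_R)\sim4\sum_{i\le R}p_i$, which is asymptotic to $BR^{1-\alpha}/(1-\alpha)$ in the first and to $BR/(\log R)^\alpha$ in the second. So the walk is transient and $\rho_Rh_R\to0$. Since $h_{R+1}-h_R\to0$ and $(1-U_R)h_R=1/(1+2p_R)\to1$, we have, as in Kummer's test,
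$$
\rho_Rh_R-\rho_{R+1}h_{R+1}=\rho_R\big(h_R-h_{R+1}+(1-U_{R+1})h_{R+1}\big)\sim\rho_R .
$$
Summation gives $r_R\sim\rho_Rh_R$. Hence $D(R)\sim h_R$, while $L(R)\sim(1-\alpha)\log R$ in the first example and $L(R)\sim\log R$ in the second. Now apply Theorem 3.1. $\Box$

\end{document}
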